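\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of NLS recovery]{A short proof that the NLS scattering map determines a variable coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy proved that the scattering map of the Schr\"odinger equation with nonlinearity $\alpha(x)|u|^pu$ determines $p$ and $\alpha$. We derive every case of this theorem from one elementary pointwise formula for $\alpha$. We also obtain his high-velocity limit from the Hausdorff--Young inequality, for arbitrary $H^1$ profiles.
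\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the inverse scattering problem for
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=\alpha(x)|u|^pu,\quad (t,x)\in\R\times\R^d.
\end{equation}
The main theorem of Murphy \cite[Corollaries~4.2 and~4.4]{Murphy} asserts that the scattering map determines the pair $(p,\alpha)$. It covers small data with intercritical powers, small data with mass-critical or mass-subcritical powers, and boosted data. We give a simpler proof, valid in all three settings.

Strauss \cite{Strauss} and Weder \cite{Weder} recovered coefficients from the small-amplitude limit of the scattering map. For \eqref{nls}, this limit yields the numbers
\begin{equation}\label{Q}
Q(\varphi)=\iint\alpha(x)|e^{it\Delta}\varphi|^{p+2}\,dx\,dt.
\end{equation}
When $\varphi$ runs through the translates of a Gaussian, $Q$ is the convolution of $\alpha$ with an explicit kernel. If $p>\frac2d$, the kernel is integrable, and one finds $\alpha$ by concentrating the Gaussian; see Chen--Murphy \cite{CM2} and Campos--Gonzalez \cite{CG}. If $p\leq\frac2d$, the kernel is not integrable. Murphy handles all powers by Fourier deconvolution, following \cite{CM1,KMV}. For the borderline case $(d,p)=(1,2)$, a logarithmic substitute for the concentration argument appears in \cite{CM3}.

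Watanabe \cite{Watanabe} adapted the high-velocity method of Enss and Weder \cite{EW} to \eqref{nls}, which leads to the X-ray transform of $\alpha$. Murphy carried out this method for $p\leq\frac4d$ by means of a weighted propagation estimate, proved using non-stationary phase, a mismatch lemma, and dispersive estimates in Lorentz spaces. The recent extension to $p\geq\frac4d$ by Masaki and Zhao \cite{MZ} rests on the same estimate.

Our first simplification is to differentiate \eqref{Q}, suitably normalized, with respect to the width of the Gaussian. This produces an integrable kernel with nonzero integral for every $p>0$. Dominated convergence then gives $\alpha$ pointwise, and the whole uniqueness theorem follows, including the boosted case.

Our second simplification concerns the high-velocity results, which are no longer needed for uniqueness but are of independent interest. A fast wave spends little time near any hyperplane transverse to its velocity, and the Hausdorff--Young inequality measures this at exactly the required rate. This replaces the propagation estimate and removes all weights from the data.

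The results of \cite{Murphy} are recovered in the following places:
\begin{itemize}
\item Theorem~\ref{T:direct} and Corollary~\ref{C:direct} give the scattering theory and the small-amplitude limit \cite[Theorems~3.1--3.3 and~4.1]{Murphy};
\item Theorem~\ref{T:formula} and Corollary~\ref{C:main} give the main theorem;
\item Theorem~\ref{T:fast} gives the high-velocity limit \cite[Theorem~4.3]{Murphy}, and Corollary~\ref{C:fast} shows that this limit alone determines the nonlinearity.
\end{itemize}
Beyond textbook analysis, the only result we quote is the Strichartz estimate.

\section{Preliminaries}

Space-time norms and double integrals are over $\R\times\R^d$. The $L^2$ pairing $\langle\cdot,\cdot\rangle$ is linear in its first entry, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants implicit in $\lesssim$ may depend on $d$, $p$, $\alpha$, and the weights below. The function $F(z)=|z|^pz$ satisfies
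\begin{equation}\label{F}
|F(z)-F(\zeta)|\lesssim(|z|^p+|\zeta|^p)|z-\zeta|.
\end{equation}
We fix the exponents
\[
q=p+2,\quad r=\tfrac{2dq}{dq-4},\qtq{and, if $p\leq\tfrac4d$,}k=\tfrac{2dq}{4-dp},\qtq{so that}\tfrac1q=\tfrac1k+\tfrac1r.
\]
A vanishing denominator gives the value $\infty$. With primes denoting dual exponents, we put
\[
Z=L_t^qL_x^r,\quad Z'=L_t^{q'}L_x^{r'},\quad \Gamma N(t)=\int_{-\infty}^te^{i(t-\tau)\Delta}N(\tau)\,d\tau.
\]

\begin{theorem}[Strichartz estimates, \cite{GV,KT,Strichartz}] Let $p>0$, with $p\geq2$ if $d=1$. Then
\[
\|e^{it\Delta}f\|_Z\lesssim\|f\|_{L^2},\qquad
\|\Gamma N\|_Z+\biggl\|\int_\R e^{-it\Delta}N(t)\,dt\biggr\|_{L^2}\lesssim\|N\|_{Z'}.
\]
\end{theorem}

For $\lambda>0$ and $y\in\R^d$, let
\[
g_{\lambda,y}(x)=\lambda^{-\frac d4}e^{-\frac{|x-y|^2}{4\lambda}},\qtq{so that}
e^{it\Delta}g_{\lambda,y}(x)=\lambda^{\frac d4}(\lambda+it)^{-\frac d2}e^{-\frac{|x-y|^2}{4(\lambda+it)}}.
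\]
In modulus, the free flow only changes the width:
\begin{equation}\label{gauss}
|e^{it\Delta}g_{\lambda,y}|=g_{\lambda+t^2/\lambda,\,y}.
\end{equation}

\subsection{A smoothing estimate for boosted data}
The next proposition is used only for the high-velocity results. The change of variables in its proof is the classical one for Kato smoothing; see \cite{KPV}, or \cite{CM1} in the present context. We follow it with Hausdorff--Young in place of Plancherel, in the spirit of the Fourier--Lebesgue estimates of Gr\"unrock \cite{Grunrock}.

\begin{proposition}\label{P:boost} Let $d\geq3$ and $0<p\leq\frac4d$. Suppose that $0\leq w\in L^k$ and $w^q\lesssim\langle x\rangle^{-m}$ for some $m>1$. Then, for all $v\neq0$ and $\varphi\in H^1$,
\[
\|w\,e^{it\Delta}e^{iv\cdot x}\varphi\|_{L^q_{t,x}}\lesssim|v|^{-\frac1q}\|\varphi\|_{H^1}.
\]
\end{proposition}

\begin{proof} Choose coordinates $x=(x_1,x')$ in which $v=(\rho,0)$ with $\rho>0$. Write $e^{iv\cdot x}\varphi=f+h$, where $\hat f$ is the restriction of $\hat\varphi(\xi-v)$ to $|\xi-v|\leq\frac\rho2$. By H\"older and Strichartz,
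\[
\|w\,e^{it\Delta}h\|_{L^q_{t,x}}\lesssim\|w\|_{L^k}\|\hat\varphi\|_{L^2(|\xi|>\rho/2)}\lesssim\rho^{-\frac1q}\|\varphi\|_{H^1}.
\]

On the support of $\hat f$ we have $\xi_1\geq\frac\rho2$, so we may replace the variable $\xi_1$ by $\omega=|\xi|^2$:
\[
e^{it\Delta}f(x)=(2\pi)^{-\frac d2}\int e^{i(x'\cdot\xi'-t\omega)}\,\frac{e^{ix_1\xi_1}\hat f(\xi)}{2\xi_1}\,d\omega\,d\xi'.
\]
For each fixed $x_1$, Hausdorff--Young in $(t,x')$ gives
\[
\|e^{it\Delta}f(x_1,\cdot)\|_{L^q_{t,x'}}\lesssim\biggl(\int|\hat f(\xi)|^{q'}\xi_1^{1-q'}\,d\xi\biggr)^{\frac1{q'}}
\lesssim\rho^{-\frac1q}\|\hat\varphi\|_{L^{q'}}\lesssim\rho^{-\frac1q}\|\varphi\|_{H^1}.
\]
The last step is H\"older's inequality: $\langle\xi\rangle^{-1}\in L^{2q/p}$ because $dp\leq4<2q$. Now take $q$th powers and integrate against $\langle x_1\rangle^{-m}\,dx_1$.
\end{proof}

\section{The Direct Problem}

From now on $\alpha:\R^d\to\C$ is continuous and one of the following holds.
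\begin{itemize}
\item[(A)] $\frac4d\leq p<\infty$, with $p\leq\frac4{d-2}$ if $d\geq3$, and $\alpha,\nabla\alpha\in L^\infty$.
\item[(B)] $0<p\leq\frac4d$, with $p\geq2$ if $d=1$, and $\alpha\in L^\infty\cap L^{k/q}$.
\item[(C)] $d\geq3$, $0<p\leq\frac4d$, and $w^{-(p+1)}\alpha\in L^k$, where $w=\langle x\rangle^{-m/q}$ for some $m>\max\{1,2-\frac{dp}2\}$.
\end{itemize}
These are the hypotheses of \cite[Theorems~3.1--3.3]{Murphy}, in that order. The parameter $\sigma$ used there corresponds to $m=\frac12[4-p(d-2)]\sigma$, and we do not need its upper bound. In case (C), the lower bound on $m$ gives $w\in L^k$, and hence $\alpha\in L^{k/q}$ by H\"older.

We treat the three cases together, using the following spaces:
\[
\begin{array}{c|ccc}
 & H & X & Y\\ \hline
\text{(A)} & H^1 & L_t^qW_x^{1,r} & Z\\
\text{(B)} & L^2 & Z & Z\\
\text{(C)} & L^2 & L^q(w^q\,dx\,dt) & L^q(w^q\,dx\,dt)
\end{array}
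\]
In every case $\|h\|_Y\lesssim\|h\|_Z$ and $\|e^{it\Delta}f\|_X\lesssim\|f\|_H$. Moreover,
\begin{equation}\label{holder}
\|\alpha|u|^ph\|_{Z'}\lesssim\|u\|_X^p\|h\|_Y.
\end{equation}
This is H\"older's inequality, with $\frac1{q'}=\frac{p+1}q$ in time and
\[
\text{(A)}\ \ \tfrac1{r'}=\tfrac p{r_c}+\tfrac1r,\qquad
\text{(B)}\ \ \tfrac1{r'}=\tfrac qk+\tfrac{p+1}r,\qquad
\text{(C)}\ \ \tfrac1{r'}=\tfrac1k+\tfrac{p+1}q
\]
in space. In case (A), $r_c=\frac{dpq}4$, and $W^{1,r}\subset L^{r_c}$ because $\frac1r-\frac1{r_c}=\frac12-\frac2{dp}\in[0,\frac1d]$.

In particular, the integral
\[
B(f,h)=\iint\alpha\,F(e^{it\Delta}f)\,\overline{e^{it\Delta}h}\,dx\,dt
\]
converges absolutely for $f\in H$ and $h\in L^2$. Note that $Q(f)=B(f,f)$. The next theorem is the usual contraction argument, in the same spaces as in \cite{Murphy}.

\begin{theorem}\label{T:direct} There is $\delta_0>0$ such that, whenever $f\in H$ and $\delta:=\|e^{it\Delta}f\|_X\leq\delta_0$, the integral form
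\begin{equation}\label{duhamel}
u=e^{it\Delta}f-i\Gamma[\alpha F(u)]
\end{equation}
of \eqref{nls} has a unique solution $u\in X$. It belongs to $C(\R;H)$ and satisfies $\|u\|_X\leq2\delta$. The function $e^{-it\Delta}u(t)$ converges in $H$ to $f$ as $t\to-\infty$ and to a limit $Sf$ as $t\to+\infty$. For every $h\in L^2$,
\begin{equation}\label{born}
\bigl|i\langle(S-I)f,h\rangle-B(f,h)\bigr|\lesssim\delta^{2p+1}\|e^{it\Delta}h\|_Y.
\end{equation}
\end{theorem}

\begin{proof} By Strichartz, \eqref{F}, and \eqref{holder},
\begin{gather}
\|\Gamma[\alpha F(u)]\|_{X\cap Z}+\biggl\|\int_\R e^{-it\Delta}\alpha F(u)\,dt\biggr\|_H\lesssim\|u\|_X^{p+1},\label{size}\\
\|\Gamma[\alpha F(u)-\alpha F(\tilde u)]\|_Y\lesssim(\|u\|_X^p+\|\tilde u\|_X^p)\|u-\tilde u\|_Y.\label{diff}
\end{gather}
In case (A) we have also used $|\nabla[\alpha F(u)]|\lesssim|u|^p(|u|+|\nabla u|)$, together with \eqref{holder} for the coefficient $1$. The ball $\{\|u\|_X\leq2\delta\}$ is complete in the metric of $Y$ (by weak compactness in case (A)). For small $\delta_0$, the right side of \eqref{duhamel} is a contraction of this ball, which yields $u$.

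Both estimates may be localized to time intervals. Since $q<\infty$, we can cut $\R$ into finitely many intervals on which two given solutions in $X$ are small, and \eqref{diff} shows successively that they agree on each. Likewise, \eqref{size} gives
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_H\lesssim\|1_{(t_1,t_2)}u\|_X^{p+1}.
\]
This proves continuity and the existence of the limits, with
\[
i(S-I)f=\int_\R e^{-it\Delta}\alpha F(u)\,dt.
\]

Finally, let $u_0=e^{it\Delta}f$. By \eqref{F}, \eqref{holder}, and \eqref{size}, the left side of \eqref{born} is at most a constant times
\[
\|\alpha(|u|^p+|u_0|^p)e^{it\Delta}h\|_{Z'}\,\|u-u_0\|_Z\lesssim\delta^p\|e^{it\Delta}h\|_Y\,\delta^{p+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:direct} \textup{(i)} Theorem~\ref{T:direct} applies to all sufficiently small $f\in H$, with $\|u\|_X\lesssim\|f\|_H$. For $\varphi\in H$ and $\psi\in L^2$,
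\begin{equation}\label{small}
\lim_{\eps\downarrow0}i\eps^{-(p+1)}\langle(S-I)(\eps\varphi),\psi\rangle=B(\varphi,\psi).
\end{equation}

\textup{(ii)} In case \textup{(C)}, there is $C>0$ such that Theorem~\ref{T:direct} applies to $f=e^{iv\cdot x}\varphi$ whenever $\varphi\in H^1$ and $|v|>C\|\varphi\|_{H^1}^q$. In this case $\|wu\|_{L^q_{t,x}}\lesssim|v|^{-1/q}\|\varphi\|_{H^1}$.
\end{corollary}

\begin{proof} For (i), use $\delta\lesssim\|f\|_H$ and \eqref{born}. For (ii), use Proposition~\ref{P:boost}.
\end{proof}

By uniqueness in $X$, the map $S$ agrees with the scattering maps of \cite{Murphy}.

\section{The Inverse Problem}

By \eqref{small}, the scattering map gives us $Q$ on Gaussians. The following formula then gives $\alpha$.

\begin{theorem}\label{T:formula} Assume \textup{(A)}, \textup{(B)}, or \textup{(C)}, with $\alpha$ bounded, and let $a=\frac{dp}4$. There is a constant $\kappa=\kappa(d,p)>0$ such that, for every $y\in\R^d$,
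\begin{equation}\label{formula}
\lim_{\lambda\downarrow0}\ \lambda^{a+\frac12}\frac d{d\lambda}\Bigl[\lambda^{-\frac12}Q(g_{\lambda,y})\Bigr]=-\kappa\,\alpha(y).
\end{equation}
\end{theorem}

\begin{proof} Let $G(\mu)=\int\alpha\,g_{\mu,y}^q\,dx$. By \eqref{gauss} and the substitution $t=\sqrt\lambda\,\tau$,
\begin{equation}\label{abel}
\lambda^{-\frac12}Q(g_{\lambda,y})=\int_\R G(\lambda+\tau^2)\,d\tau.
\end{equation}
Differentiating the Gaussian in $\mu$ and then putting $x=y+\sqrt\mu\,z$, we find
\[
G'(\mu)=\mu^{-a-1}\int\alpha(y+\sqrt\mu\,z)K(z)\,dz,\qtq{where}K(z)=\tfrac q4(|z|^2-d)e^{-\frac q4|z|^2}.
\]
As $|G'(\mu)|\lesssim\mu^{-a-1}$, we may differentiate \eqref{abel} under the integral sign. With $\tau=\sqrt\lambda\,\eta$, this gives
\[
\lambda^{a+\frac12}\frac d{d\lambda}\Bigl[\lambda^{-\frac12}Q(g_{\lambda,y})\Bigr]
=\iint\alpha\bigl(y+\sqrt\lambda\,\langle\eta\rangle z\bigr)\frac{K(z)}{\langle\eta\rangle^{2a+2}}\,dz\,d\eta.
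\]
Since $\int K=-a(4\pi/q)^{d/2}$, dominated convergence yields \eqref{formula} with
\[
\kappa=a\bigl(\tfrac{4\pi}q\bigr)^{\frac d2}\int_\R\langle\eta\rangle^{-2a-2}\,d\eta.\qedhere
\]
\end{proof}

\begin{corollary}[Murphy's theorem]\label{C:main} Suppose that each of $(p,\alpha)$ and $(\tilde p,\tilde\alpha)$ satisfies one of \textup{(A)--(C)}, with $\alpha,\tilde\alpha$ bounded, and let $S,\tilde S$ be their scattering maps. Suppose that for every $g=g_{\lambda,y}$ we have $S(\eps g)=\tilde S(\eps g)$ for all sufficiently small $\eps>0$. Then $\alpha=\tilde\alpha$. Moreover, $p=\tilde p$ unless $\alpha\equiv0$.
\end{corollary}

\begin{proof} If $p=\tilde p$, then \eqref{small} shows that the two functionals $Q,\tilde Q$ agree on Gaussians, and \eqref{formula} gives $\alpha=\tilde\alpha$. Otherwise, say $p<\tilde p$. Then
\[
\langle(S-I)(\eps g),g\rangle=\langle(\tilde S-I)(\eps g),g\rangle=O(\eps^{\tilde p+1}),
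\]
so $Q(g)=0$ by \eqref{small}, and $\alpha\equiv0$ by \eqref{formula}. Hence $\tilde S(\eps g)=S(\eps g)=\eps g$, and the same two formulas give $\tilde\alpha\equiv0$.
\end{proof}

The exception $\alpha\equiv0$ is left implicit in \cite{Murphy}. It is unavoidable, since then $S=I$ for every $p$.

Corollary~\ref{C:main} contains \cite[Corollary~4.2]{Murphy}, where the maps agree on a small ball in $H^1$ or $L^2$. It also contains \cite[Corollary~4.4]{Murphy}. There the coefficients satisfy (C) and
\begin{equation}\label{decay}
|\alpha(x)|\lesssim\langle x\rangle^{-s}\qtq{for some}s>1,
\end{equation}
and the maps agree on all $e^{iv\cdot x}\varphi$ with $|v|>C\|\varphi\|^q$, for a weighted norm that is finite on Schwartz functions. Fixing any $v\neq0$ and writing $\eps g=e^{iv\cdot x}(\eps e^{-iv\cdot x}g)$, we see that these data include $\eps g$ for small $\eps$.

This completes the proof of the main theorem. We turn to the high-velocity limit, which is proved in \cite{Murphy} for profiles in a weighted subspace of $H^{\frac d2+}$.

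\begin{theorem}\label{T:fast} Assume \textup{(C)} and \eqref{decay}. For all $\varphi,\psi\in H^1$ and $\theta\in\mathbb S^{d-1}$,
\begin{equation}\label{fast}
\lim_{\rho\to\infty}i\rho\langle(S-I)(e^{i\rho\theta\cdot x}\varphi),e^{i\rho\theta\cdot x}\psi\rangle=\iint\alpha(x+2t\theta)\,|\varphi|^p\varphi\,\overline\psi\,dx\,dt.
\end{equation}
\end{theorem}

\begin{proof} Let $J_\rho(\varphi,\psi)=\rho B(e^{i\rho\theta\cdot x}\varphi,e^{i\rho\theta\cdot x}\psi)$, and let $J_\infty(\varphi,\psi)$ be the right side of \eqref{fast}. By \eqref{born} and Proposition~\ref{P:boost}, the expression under the limit differs from $J_\rho$ by $O(\rho^{1-(2p+2)/q})=O(\rho^{-p/q})$. We must therefore show that $J_\rho\to J_\infty$.

Proposition~\ref{P:boost} also applies to the weight $|\alpha|^{1/q}\in L^k$. Together with \eqref{F} and H\"older's inequality in $L^q(|\alpha|\,dx\,dt)$, it shows that $J_\rho$ is Lipschitz on bounded subsets of $H^1\times H^1$, uniformly in $\rho$. So is $J_\infty$, because $H^1\subset L^q$ and the line integrals of $|\alpha|$ are bounded. Thus it is enough to take $\varphi,\psi$ in the span of $\{g_{1,y}:y\in\R^d\}$. This span is dense in $H^1$: if $f$ is orthogonal to it, then the integrable function $\langle\xi\rangle^2e^{-|\xi|^2}\hat f$ has vanishing Fourier transform.

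The Galilean identity $[e^{it\Delta}e^{iv\cdot x}\varphi](x)=e^{iv\cdot x-it|v|^2}[e^{it\Delta}\varphi](x-2tv)$ and a change of variables give
\[
J_\rho(\varphi,\psi)=\iint\alpha(x+2t\theta)\,F(e^{i\frac t\rho\Delta}\varphi)\,\overline{e^{i\frac t\rho\Delta}\psi}\,dx\,dt.
\]
For $\varphi,\psi$ in our span, the integrand converges pointwise to that of $J_\infty$. By \eqref{gauss},
\[
\sup_t|e^{it\Delta}g_{1,y}(x)|=\sup_{\mu\geq1}g_{\mu,y}(x)\lesssim\langle x-y\rangle^{-\frac d2},
\]
so the integrand is bounded by a multiple of $\langle x+2t\theta\rangle^{-s}\langle x\rangle^{-dq/2}$. This is integrable because $s>1$ and $q>2$, and dominated convergence finishes the proof.
\end{proof}

As in \cite{Murphy}, the limit \eqref{fast} determines the nonlinearity without any use of small data. We include the classical proof that the X-ray transform is injective (cf.\ \cite[Chapter~I]{Helgason}).

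\begin{corollary}\label{C:fast} Let $(p,\alpha)$ and $(\tilde p,\tilde\alpha)$ satisfy \textup{(C)} and \eqref{decay}. If their limits \eqref{fast} agree for all $\theta$ and all $\varphi=\psi\in C_c^\infty$, then the conclusion of Corollary~\ref{C:main} holds.
\end{corollary}

\begin{proof} Fix $b>0$ and put $\beta=b^p\alpha-b^{\tilde p}\tilde\alpha$. Letting $\varphi$ increase to $b$ times the indicator of an open ball, we see that the continuous function $x\mapsto\int\beta(x+2t\theta)\,dt$ has integral zero over every ball. It therefore vanishes. Integration in $\theta$ gives $\beta*|x|^{1-d}=0$, and the same computation shows that $|\beta|*|x|^{1-d}$ is bounded.

Any $\chi$ with $\hat\chi\in C_c^\infty(\R^d\setminus\{0\})$ is a constant multiple of $|x|^{1-d}*|\nabla|\chi$, so $\beta*\chi=0$ by Fubini. Hence $\hat\beta$ is supported at the origin, and $\beta$ is a polynomial. By \eqref{decay}, $\beta\equiv0$. Now take $b=1$ and then $b=2$.
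\end{proof}

\subsection{Comparison with earlier proofs}
The contraction argument, the Born approximation \eqref{born}, and the use of concentrating Gaussians all come from the works cited in the introduction. For $p>\frac2d$ alone, the concentration argument of \cite{CM2} is already as short as ours. It amounts to rescaling \eqref{abel} directly, which produces the weight $\langle\eta\rangle^{-2a}$ and so requires $a>\frac12$.

The derivative in \eqref{formula} improves this weight to $\langle\eta\rangle^{-2a-2}$, and the same argument then proves the theorem in its full range. One need not estimate a convolution kernel, compute its Fourier transform, or justify dividing by that transform when $\hat\alpha$ is only a distribution. Nor does Corollary~\ref{C:main} use any estimate for boosted data or any property of the X-ray transform.

For the high-velocity results, the arguments of \cite{Murphy,MZ} start from decay in $|tv|$ at each fixed time, which requires localized data. For $p\leq\frac4d$, the space-time bound of Proposition~\ref{P:boost} is enough. It gives the existence of the solution, the error estimate, and the reduction of \eqref{fast} to Gaussians.

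\end{document}
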